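# Optimal robustness-based lower bounds for approximate joint realizations of quantum channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Incompatible quantum channels can be realized jointly only with some error. Minagawa, Takakura and Torii showed that the minimum total diamond-norm error $E$ is at least twice the generalized robustness of incompatibility (RoI) $R$. We determine the optimal form of this bound for any number of channels with input dimension $d\ge3$, whenever $E$ is below an explicit threshold that tends to $2$ as $d$ grows. The optimum is given by a minimization over one real variable, and it equals $2R+4R^{3/2}/[d^2(1-\sqrt R)]$ up to higher-order terms. The same bound holds for qubits, where it is attained along an infinite sequence. With no restriction on $E$, we obtain closed-form bounds that are strictly stronger than $2R$ for every incompatible family, exact for identity channels, and optimal within a factor $(d+1)/(d-1)$. We also give a sharp tradeoff among the individual errors. Applied to measurements, it strengthens the robustness-based error-error and information-error-disturbance relations.

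## 1 Introduction

An unknown quantum state cannot be copied [1], and it cannot be measured informatively without being disturbed. Each of these statements says that certain channels are not the marginals of a common channel, that is, that they are incompatible [2]. A standard measure of this property is the generalized robustness of incompatibility (RoI) [3–5], the least amount of noise that removes it.

A device that runs incompatible channels together must make errors. Minagawa, Takakura and Torii [6] related the minimum total error $E$ of $n$ channels to their RoI $R$ by proving

$$2R\le E\le \frac{2nR}{1+R}.\tag{1}$$

Identity channels attain the upper bound. The lower bound is the one that yields uncertainty relations, and it is known to be tight only in the limit of infinite dimension. For $n$ identity channels on a $d$-dimensional system it misses the true value by the factor $(n+d-1)/d$, which is unbounded in $n$. This leaves the question of how much error a given RoI really forces on a system of a given size.

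In this article, we answer the question exactly on an explicit range of errors (Theorem 1). As $d$ grows, this range exhausts the values that $E$ can take for two channels. We then bound the individual errors (Theorem 2), and we determine the least total error within a factor $(d+1)/(d-1)$ for all $n$ and all values of the RoI (Theorem 3). Theorems 4 and 5 give the consequences for measurements.

Ref. [6] is the closest earlier work, and we use its definitions and its witness formulation. Diamond-norm distances to compatible devices were studied in Refs. [7, 8], and the continuity of robustness measures in Ref. [9]. We rely on optimal asymmetric cloning [10–12]. Cloning has long been used to bound the largest possible incompatibility [3, 13]. Here we apply it only to the discrepancy between the target channels and a given joint channel. The exact bound needs a further step, a coherent deformation of the dilation of that joint channel.

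## 2 Preliminaries

All systems are finite-dimensional. The input system $\mathrm A$ has dimension $d\ge2$, and $\mathrm R$ is a reference system of the same dimension. The output dimensions are unrestricted. We write $\Phi=|\Phi\rangle\langle\Phi|$ for the normalized maximally entangled state and $J(\Psi):=(\Psi\otimes\mathrm{id})(\Phi)$ for the normalized Choi operator of a map $\Psi$. We also put $\mathrm{Ad}_K(X):=KXK^\dagger$ and $x_+:=\max\{x,0\}$.

For maps, $\Psi\preceq\Psi'$ means that $\Psi'-\Psi$ is completely positive (CP). The $i$-th marginal of a map $\Omega$ from $\mathrm A$ to $\mathrm B_1\cdots\mathrm B_n$ is denoted by $\Omega^{(i)}$. A POVM $\mathsf E=\{E^x\}_{x\in\mathcal X}$ is identified with its measurement channel $\Gamma^{\mathsf E}(X):=\sum_x\mathrm{Tr}[E^xX]\,|x\rangle\langle x|$.

We use the following consequence of the semidefinite program for the diamond norm [14, 15]. If two channels satisfy $\frac12\|\Lambda-\Xi\|_\diamond\le e$, then there are channels $\mathcal N,\mathcal N'$ such that

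$$\Lambda+e\,\mathcal N'=\Xi+e\,\mathcal N.\tag{2}$$

## 3 Incompatibility of quantum channels

Let $\boldsymbol\Lambda=\{\Lambda^{(i)}\}_{i=1}^n$ be a family of $n\ge2$ channels, where $\Lambda^{(i)}$ maps $\mathrm A$ to $\mathrm B_i$. A **joint channel** is any channel $\Theta$ from $\mathrm A$ to $\mathrm B_1\cdots\mathrm B_n$. The family is **compatible** if it consists of the marginals of a joint channel.

**Definition 1.** The **RoI** $R(\boldsymbol\Lambda)$ is the least $r\ge0$ for which $\{(\Lambda^{(i)}+r\mathcal N^{(i)})/(1+r)\}_i$ is compatible for some channels $\mathcal N^{(i)}$.

Equivalently, $R(\boldsymbol\Lambda)\le r$ if and only if there is a CP map $\Omega$ with

$$\Omega^\dagger(\mathbb 1)=(1+r)\mathbb 1,\qquad \Omega^{(i)}\succeq\Lambda^{(i)}\quad(i=1,\dots,n).\tag{3}$$

A **witness** is a tuple of linear functionals $p_1,\dots,p_n$, nonnegative on CP maps, such that $\sum_ip_i(\Theta^{(i)})\le1$ for every joint channel $\Theta$. For example, operators $X_i\succeq0$ on $\mathrm B_i\mathrm R$ with $\sum_iX_i\preceq\mathbb 1$ define the witness $p_i(\Psi)=\mathrm{Tr}[X_iJ(\Psi)]$. Semidefinite duality (Ref. [4] and Appendix A of Ref. [6]) gives

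$$1+R(\boldsymbol\Lambda)=\max_{\text{witnesses}}\ \sum_ip_i(\Lambda^{(i)}).\tag{4}$$

**Definition 2.** The **errors** of a joint channel $\Theta$ are $e_i:=\frac12\|\Lambda^{(i)}-\Theta^{(i)}\|_\diamond$. The **minimum total error** is $E(\boldsymbol\Lambda):=\min_\Theta\sum_i2e_i$.

Identity channels have $R=R_{\max}$ and $E=E_{\max}$, where [6, Propositions 2 and 3]

$$R_{\max}:=\frac{(n-1)(d-1)}{n+d-1},\qquad E_{\max}:=\frac{2(n-1)(d-1)}{d}.$$

These are the largest possible values, because postprocessing increases neither quantity. Adding constant channels to a family changes neither $R$ nor $E$.

## 4 Optimal bound on minimum total error by the generalized robustness of incompatibility

For $0<e<1$ and $0\le y\le1$, define

$$\rho(y,e):=y\left(1-\frac y2+\sqrt{\Big(1-\frac y2\Big)^2+\frac{1-e}{e}}\right),$$

$$g_d(e):=e\,\min_{0\le y\le1}\left\{(1-y)^2+\frac{\big(d\sqrt{\rho(y,e)}-1\big)_+^2}{d^2-1}\right\},\qquad \tau_d:=\left(\frac{d^{2/3}-1}{d^{2/3}+1}\right)^2,\tag{5}$$

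and set $g_d(0):=0$. Taking $y$ small shows that $g_d(e)<e$ for $e>0$. The following theorem is our main result (see Appendix B for the proof).

**Theorem 1.** *Let $n\ge2$ and $0<e\le\tau_d$.*

*(i) Every family of $n$ channels with $E(\boldsymbol\Lambda)\le2e$ satisfies*

$$R(\boldsymbol\Lambda)\le g_d(e).\tag{6}$$

*(ii) If $d\ge3$, then $g_d(e)$ is the supremum of $R(\boldsymbol\Lambda)$ over these families. If $d=2$, Eq. (6) is attained for an infinite sequence of values of $e$ tending to $0$.*

*(iii) The function $g_d$ is continuous and strictly increasing on $[0,\tau_d]$, and*

$$0\le g_d(e)-e\left(1+\frac{2\sqrt e}{d^2(1-\sqrt e)}\right)^{-1}\le\frac{16e^2}{d^4(1-\sqrt e)^4}.\tag{7}$$

The lower bound in Eq. (1) is Eq. (6) with $e$ in place of $g_d(e)$. The threshold takes the values $\tau_2\approx0.05$, $\tau_3\approx0.12$, $\tau_8=0.36$ and $\tau_{27}=0.64$, and it obeys $\tau_d\ge1-4d^{-2/3}$. For comparison, every pair of channels has $E/2\le1-1/d$.

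Let $E_{n,d}(r)$ be the infimum of $E(\boldsymbol\Lambda)$ over all families of $n$ channels with $R(\boldsymbol\Lambda)=r$. By definition, this is the best lower bound on $E$ that depends only on $n$, $d$ and the RoI.

**Corollary 1.** *For $d\ge3$, $n\ge2$ and $0<r<g_d(\tau_d)$,*

$$E_{n,d}(r)=2g_d^{-1}(r)=2r+\frac{4r^{3/2}}{d^2(1-\sqrt r)}+O\!\left(\frac{r^2}{d^4}\right).$$

*The remainder is uniform in $n$ and $d$ when $r$ stays away from $1$.*

*Proof.* Parts (i) and (iii) give $E_{n,d}(r)\ge2g_d^{-1}(r)$. For $g_d^{-1}(r)<e\le\tau_d$, part (ii) provides a family with $E\le2e$ and $R>r$. Move it along a straight line to the marginals of its optimal joint channel. The errors do not increase, and the RoI, which is continuous, passes through $r$. The expansion follows by inverting Eq. (7). ∎

In the extremal families, the first channel transmits the input perfectly with probability $e$ and flags this event. The optimal witness assigns almost all of its weight to that channel, and the joint channel that we use puts the whole error on it.

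### 4.1 Relationship with optimal asymmetric universal cloning

We next keep track of each error separately. Define

$$\gamma_d(e_1,\dots,e_n):=\min_{x_i\ge\sqrt{e_i}}\ \frac{d}{d-1}\left[\sum_ix_i^2-\frac{(\sum_ix_i)^2}{n+d-1}\right].\tag{8}$$

The condition $\gamma_d(F_1,\dots,F_n)\le1$ describes the entanglement fidelities that an asymmetric cloner can achieve [11, 12]. The next theorem and its corollary are proved in Appendix C.

**Theorem 2.** *If $\frac12\|\Lambda^{(i)}-\Xi^{(i)}\|_\diamond\le e_i$ for all $i$, then $|R(\boldsymbol\Lambda)-R(\boldsymbol\Xi)|\le\gamma_d(e_1,\dots,e_n)$. In particular, the errors of any joint channel satisfy*

$$R(\boldsymbol\Lambda)\le\gamma_d(e_1,\dots,e_n).\tag{9}$$

*We have $\gamma_d\le\sum_ie_i$, with strict inequality if two of the $e_i$ are nonzero. If the ratio of the two largest $e_i$ is less than $d^2$, then depolarizing channels attain Eq. (9) at every sufficiently small multiple of $(e_1,\dots,e_n)$.*

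This strengthens the Lipschitz estimate of Ref. [6, Proposition 6]. When the errors are balanced, the gain is the whole factor that Eq. (1) loses for identity channels.

**Corollary 2.** *Every joint channel satisfies*

$$\max_i\|\Lambda^{(i)}-\Theta^{(i)}\|_\diamond\ge\frac{2(n+d-1)}{nd}R(\boldsymbol\Lambda).$$

*If $\boldsymbol\Lambda$ consists of $n$ copies of one channel, then*

$$E(\boldsymbol\Lambda)\ge\frac{2(n+d-1)}{d}R(\boldsymbol\Lambda).$$

*Both bounds are attained for every value of the RoI in $[0,R_{\max}]$.*

For $n$ copies of one channel, the upper and lower bounds on $E$ therefore differ by a factor less than $d$, however large $n$ is.

### 4.2 Strongly incompatible channels

The following bounds hold without a threshold (see Appendix D for the proof).

**Theorem 3.** *For every incompatible family, $R=R(\boldsymbol\Lambda)$ and $E=E(\boldsymbol\Lambda)$ satisfy*

$$E\ge\frac{2R}{1-R/(d^2-1)},\tag{10}$$

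$$\frac1R\ge\frac1{d-1}+\frac2d\left[\frac{d-1}{E}+\frac{1}{(d-1)(2n-2-E)}\right].\tag{11}$$

*Moreover, for all $0<r\le R_{\max}$,*

$$\Big(1-\frac1d\Big)\frac{2(d-1)r}{d-1-r}\le E_{n,d}(r)\le\Big(1+\frac1d\Big)\frac{2(d-1)r}{d-1-r}.\tag{12}$$

Eq. (10) is strictly stronger than $E\ge2R$ for every incompatible family. The right-hand side of Eq. (11) decreases strictly on $0<E\le E_{\max}$ and equals $1/R_{\max}$ at the endpoint. Hence Eq. (11) is a lower bound on $E$ that meets the upper bound of Eq. (1) at $R=R_{\max}$. Eq. (12) shows that the error must diverge as the RoI approaches $d-1$, whereas the bound $2R$ stays finite.

## 5 Measurement uncertainty relation

For $k\ge2$, define the symmetric function

$$S_k(e_1,e_2):=e_1+\frac{(\sqrt{ke_2}-\sqrt{e_1})_+^2}{k-1}\qquad(e_1\ge e_2\ge0).$$

It is homogeneous and nondecreasing in each argument. It is at most $e_1+e_2$, and strictly less when both arguments are positive. For two channels, $\gamma_d=S_{d^2}$. If one of the channels is a measurement, $d^2$ can be replaced by a smaller number (see Appendix E for the proof).

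**Proposition 1.** *Let $\mathsf E$ be a POVM with $|\mathcal X|\ge2$ outcomes, let $\Lambda$ be a channel, and let $k=\min\{d,|\mathcal X|\}$. The errors of any joint channel for this pair satisfy $R(\Gamma^{\mathsf E},\Lambda)\le S_k(e_1,e_2)$.*

Ref. [6] measures the error of a POVM by $\epsilon(\mathsf E,\mathsf G):=\sum_x\|E^x-G^x\|$, and shows in its Appendix E that $\|\Gamma^{\mathsf E}-\Gamma^{\mathsf G}\|_\diamond\le\epsilon(\mathsf E,\mathsf G)$. Proposition 1 thus gives the following relation.

**Theorem 4.** *Let $\mathsf E$ and $\mathsf F$ have outcome sets $\mathcal X$ and $\mathcal Y$, and let $k=\min\{d,|\mathcal X|,|\mathcal Y|\}\ge2$. The marginals $\mathsf G^{(1)},\mathsf G^{(2)}$ of any POVM on $\mathcal X\times\mathcal Y$ satisfy*

$$2R(\mathsf E,\mathsf F)\le S_k\big(\epsilon(\mathsf E,\mathsf G^{(1)}),\,\epsilon(\mathsf F,\mathsf G^{(2)})\big).$$

Theorem 2 of Ref. [6] has the sum of the two errors on the right-hand side.

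**Example 1.** The sharp qubit measurements of $\sigma^x$ and $\sigma^z$ have $R=3-2\sqrt2$ [3, 16]. If both errors equal $\epsilon$, the relation of Ref. [6] gives $\epsilon\ge3-2\sqrt2\approx0.17$. Theorem 4 gives $\epsilon\ge1-1/\sqrt2\approx0.29$. This is the known optimum [17], attained by the POVM $\frac14[\mathbb 1+(\pm\sigma^x\pm\sigma^z)/\sqrt2]$.

## 6 Information-error-disturbance tradeoff

The informativeness of a POVM is measured by its robustness $I(\mathsf E)=\sum_x\|E^x\|-1$ [18]. The disturbance of a channel $\Lambda$ is $\delta(\Lambda):=\min_{\mathcal R}\|\mathcal R\circ\Lambda-\mathrm{id}\|_\diamond$, where $\mathcal R$ runs over recovery channels [19].

**Theorem 5.** *Let an instrument have POVM $\mathsf K$ on $\mathcal X$ and total channel $\Lambda$, and let $k=\min\{d,|\mathcal X|\}\ge2$. For any target POVM $\mathsf E$ on $\mathcal X$,*

$$\frac{2\big(\sqrt{I(\mathsf E)+1}-1\big)^2}{d-1}\le S_k\big(\epsilon(\mathsf E,\mathsf K),\,\delta(\Lambda)\big).$$

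*Proof.* The instrument followed by the optimal recovery is a joint channel for $(\Gamma^{\mathsf E},\mathrm{id})$, with errors at most $\epsilon(\mathsf E,\mathsf K)/2$ and $\delta(\Lambda)/2$. Proposition 4 of Ref. [6] states that $R(\Gamma^{\mathsf E},\mathrm{id})\ge(\sqrt{I(\mathsf E)+1}-1)^2/(d-1)$. Combining this with Proposition 1 gives the claim. ∎

This is strictly stronger than Theorem 3 of Ref. [6] whenever the error and the disturbance are both nonzero. For the special case of von Neumann targets, Hashagen and Wolf obtained the exact tradeoff between total-variation error and diamond-norm disturbance [20].

## 7 Conclusion

We found the least total error that a given RoI forces on a joint realization, for any number of channels with $d\ge3$ and $E\le2\tau_d$. For the worst individual error, and for copies of a single channel, we found the optimal bound at every value of the RoI. In all remaining cases, Theorem 3 determines the least total error within a factor $(d+1)/(d-1)$.

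Two questions remain open. We have not determined $E_{n,d}(r)$ exactly between the threshold of Theorem 1 and the endpoint $R_{\max}$. For qubits, we do not know whether Eq. (6) can be improved between the values at which it is attained.

## Appendix A: Cloners and witnesses

Let $G$ be the $n\times n$ matrix with diagonal entries $1$ and off-diagonal entries $1/d$. It is positive definite, and the expression minimized in Eq. (8) is $x^\top G^{-1}x$. Let $\mathcal Z$ be the channel with $J(\mathcal Z)=(\mathbb 1-\Phi)/(d^2-1)$. The first lemma is known [10–12], and we include its short proof.

**Lemma 1.** *Let $\alpha\in\mathbb R^n$, $x=G\alpha$ and $s=\alpha^\top G\alpha$. There is a CP map $\mathcal C_\alpha$ from $\mathrm A$ to $n$ copies of $\mathrm A$ with $\mathcal C_\alpha^\dagger(\mathbb 1)=s\mathbb 1$ and*

$$\mathcal C_\alpha^{(i)}=x_i^2\,\mathrm{id}+(s-x_i^2)\mathcal Z\succeq x_i^2\,\mathrm{id}.$$

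*Proof.* Let $|\omega_i\rangle$ be $|\Phi\rangle$ on $\mathrm A_i\mathrm R$ and $|0\rangle$ on every other output. Then $\Phi_{\mathrm A_i\mathrm R}|\omega_j\rangle=G_{ij}|\omega_i\rangle$. So $|\omega\rangle=\sum_j\alpha_j|\omega_j\rangle$ has squared norm $s$, and $\Phi_{\mathrm A_i\mathrm R}|\omega\rangle=x_i|\omega_i\rangle$. Average $|\omega\rangle\langle\omega|$ over the unitaries $U^{\otimes n}\otimes\bar U$. The marginals on $\mathrm A_i\mathrm R$ become isotropic, and the result is the Choi operator of the required map. ∎

The **weights** of a witness are $m_i:=\max_{\mathcal N}p_i(\mathcal N)$, where $\mathcal N$ runs over channels.

**Lemma 2.** *For every witness:*

*(a) $\sum_im_ix_i^2\le x^\top G^{-1}x$ for all $x\in\mathbb R^n$;*

*(b) $p_i(\Lambda)\le p_i(\Xi)+m_ie$ for channels with $\frac12\|\Lambda-\Xi\|_\diamond\le e$.*

*Proof.* For (a), let $\mathcal N_i$ attain $m_i$, and evaluate the witness on $(\bigotimes_i\mathcal N_i)\circ\mathcal C_\alpha$ with $\alpha=G^{-1}x$. Part (b) follows from Eq. (2). ∎

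Consequently, the weights of a witness attaining Eq. (4) and the errors of any joint channel satisfy

$$R\le\sum_im_ie_i,\qquad 1+R\le\sum_im_i.\tag{A1}$$

The last lemma is the standard Gram-matrix estimate, which is also used in Appendix C of Ref. [6].

**Lemma 3.** *Let $P_i$ be projections with $\|P_iP_j\|\le K_{ij}$, and let $m_i\ge0$. Then $\|\sum_im_iP_i\|$ is at most the norm of the matrix $(\sqrt{m_im_j}K_{ij})$. In particular, $m_1P_1+m_2P_2\preceq\mathbb 1$ if $m_1,m_2\le1$ and $(1-m_1)(1-m_2)\ge m_1m_2\|P_1P_2\|^2$.*

*Proof.* The sum is $TT^\dagger$ for the row $T=(\sqrt{m_i}P_i)_i$. The norm of the block matrix $T^\dagger T$ is at most that of the matrix formed by the norms of its blocks. ∎

## Appendix B: Proof of Theorem 1

Throughout this appendix,

$$c:=\frac1{d^2},\qquad\beta:=\frac{1-\sqrt e}{1+\sqrt e},\qquad h(\rho):=1+\frac{(\sqrt\rho-\sqrt c)_+^2}{1-c}.$$

The hypothesis $e\le\tau_d$ is equivalent to $\beta^3\ge c$.

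For $\rho\ge c$, Lemma 1 with two outputs and $x=(1,\sqrt\rho)$ gives a CP map $\mathcal C$ with

$$\mathcal C^\dagger(\mathbb 1)=h(\rho)\mathbb 1,\qquad\mathcal C^{(1)}\succeq\mathrm{id},\qquad\mathcal C^{(2)}\succeq\rho\,\mathrm{id}.\tag{B1}$$

As in Lemma 2(a), any two weights of a witness therefore satisfy $m_i+\rho\,m_j\le h(\rho)$.

The function $h$ is convex. Its tangent of slope $m\in(0,1)$ touches it at $\rho=c/(1-m+cm)^2$ and has intercept

$$m^\sharp:=\frac{1-m}{1-m+cm}.$$

For the slope $1-\beta$, we denote the point of contact and the intercept by

$$\rho_0:=\frac{c}{(\beta+c(1-\beta))^2}\le\frac c{\beta^2}\le\beta,\qquad f_0:=\frac{\beta}{\beta+c(1-\beta)}.$$

### B.1 The function $g_d$

Put $\sigma:=2y-y^2$, and let $t$ be the positive root of

$$t^2+ty+y=1/e.\tag{B2}$$

Then

$$\rho=y(1+t)=\frac\sigma2+\sqrt{\frac{\sigma^2}4+\frac{1-e}{e}y^2},\qquad f(e):=\frac{g_d(e)}e=\min_y\,[h(\rho)-\sigma].$$

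Solving Eq. (B2) shows that $t+y\ge1$ and $2t+y\le2/\sqrt e$. The first inequality gives $(t+y)^2\ge t^2+ty+y=1/e$. We also have $y\ge\sigma/2$ and $1+1/\sqrt e=2/(1-\beta)$. Inserting these facts into the two expressions for $\rho$, we obtain

$$t+y\ge\frac1{\sqrt e},\qquad 2t+y\le\frac2{\sqrt e},\qquad\sigma\le(1-\beta)\rho\le2y.\tag{B3}$$

**The minimizer.** Since $y=1-\sqrt{1-\sigma}$ is nonnegative and convex in $\sigma$, the quantity $\rho$ is a convex increasing function of $\sigma$ that vanishes at $0$. Its derivative is

$$\frac{d\rho}{d\sigma}=\frac{t(1+t)}{(1-y)(2t+y)}.$$

Hence $h(\rho)-\sigma$ decreases while $\rho\le c$, is strictly convex afterwards, and has infinite slope at $\sigma=1$. The minimizer is therefore unique, interior and continuous in $e$, and it has $\rho>c$.

From now on, $y,t,\sigma,\rho$ denote the values at the minimizer. Stationarity and convexity give

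$$m:=h'(\rho)=\frac{(1-y)(2t+y)}{t(1+t)}\le\frac\sigma\rho\le1-\beta.\tag{B4}$$

It follows that $\rho\le\rho_0$ and $y\le\sigma\le(1-\beta)\beta\le1/4$. In particular, $t\ge3/4$.

We will also need

$$\rho\le\kappa:=\frac{t}{2t+y}<\frac12.\tag{B5}$$

In every dimension, $\kappa\ge3/7>0.4$. For $d\ge4$, we have $\rho_0\le c^{1/3}\le16^{-1/3}<0.4$. For $d=3$, we have $\beta>0.48$, which gives $\rho_0<0.39$. For $d=2$, we have $\beta>0.629$, which gives $\rho_0<0.48$ and $1/\sqrt e>4$. In this last case $t>15/4$, so $\kappa>15/31>0.48$. This proves Eq. (B5).

**Proof of part (iii).** The tangent of slope $1-\beta$ and Eq. (B3) give

$$f(e)\ge f_0+(1-\beta)\rho-\sigma\ge f_0.$$

For the opposite direction, evaluate the objective at the point $y_0$ with $\rho(y_0,e)=\rho_0$. Eq. (B3) gives $f(e)\le f_0+y_0^2$ and

$$y_0\le\frac{(1-\beta)c}{\beta^2}\le\frac{4c\sqrt e}{(1-\sqrt e)^2}.$$

These estimates are Eq. (7).

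Because the minimizer is unique, the envelope theorem applies. With $\partial t/\partial e=-1/[e^2(2t+y)]$ and $1/e=t^2+\rho$, it gives

$$ef'(e)=-y(1-y)\frac{t^2+\rho}{t^2+t}\ge-y.$$

Therefore

$$g_d'(e)\ge f_0-y\ge1-\frac{c(1-\beta)}{\beta}-\frac{c(1-\beta)}{\beta^2}\ge1-\frac c{\beta^2}.$$

The last expression only grows when $e$ is lowered, and it is at least $1-\beta>0$. Thus

$$g_d(e)-g_d(e')\ge(1-\beta)(e-e')\qquad(0\le e'\le e),\tag{B6}$$

which completes part (iii).

### B.2 Error on a single channel

**Proposition 2.** *Let $\Theta$ be a joint channel, and let $\frac12\|\Lambda^{(1)}-\Theta^{(1)}\|_\diamond\le e\le\tau_d$. Then*

$$R(\Lambda^{(1)},\Theta^{(2)},\dots,\Theta^{(n)})\le g_d(e).$$

*Proof.* The case $e=0$ is trivial. For $e>0$, we shrink part of the dilation of $\Theta$ and supply what is then missing from both marginals with a single cloner.

**Step 1: Kraus operators.** By Eq. (2), $\Lambda^{(1)}+e\mathcal N'=\Theta^{(1)}+e\mathcal N$. Choose Kraus lists of equal length for the four maps. The concatenated lists on the two sides represent the same map, so they are related by a unitary matrix.

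The CS decomposition [21] states that a unitary with four square blocks of equal size equals $\left(\begin{smallmatrix}K&-S\\S&K\end{smallmatrix}\right)$ up to block-diagonal unitaries on both sides. Here $K$ and $S$ are diagonal and nonnegative, with $K^2+S^2=\mathbb 1$. Absorbing the block-diagonal unitaries into the lists, we obtain

$$\Theta^{(1)}=\sum_j\mathrm{Ad}_{w_j},\qquad e\mathcal N=\sum_j\mathrm{Ad}_{a_j},\qquad e\mathcal N'=\sum_j\mathrm{Ad}_{b_j},\qquad s_jw_j=b_j-k_ja_j,$$

with $k_j,s_j\ge0$ and $k_j^2+s_j^2=1$. Note that $\sum_ja_j^\dagger a_j=\sum_jb_j^\dagger b_j=e\mathbb 1$.

Let $W:=\sum_jw_j\otimes|j\rangle_{\mathrm Y}$. By the uniqueness of Stinespring dilations, $\Theta$ is $\mathrm{Ad}_W$ followed by a channel from $\mathrm Y$ to $\mathrm B_2\cdots\mathrm B_n$. In view of Eq. (3), it suffices to construct a CP map $\Omega$ from $\mathrm A$ to $\mathrm B_1\mathrm Y$ with

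$$\mathrm{Tr}_{\mathrm Y}\circ\Omega\succeq\Lambda^{(1)},\qquad\mathrm{Tr}_{\mathrm B_1}\circ\Omega\succeq\mathrm{Tr}_{\mathrm B_1}\circ\mathrm{Ad}_W,\qquad\Omega^\dagger(\mathbb 1)=(1+g_d(e))\mathbb 1.\tag{B7}$$

For a real symmetric $2\times2$ matrix $M$, write

$$[M]_j(X):=M_{11}a_jXa_j^\dagger+M_{12}(a_jXb_j^\dagger+b_jXa_j^\dagger)+M_{22}b_jXb_j^\dagger,\qquad\langle M\rangle_j:=[M]_j^\dagger(\mathbb 1).$$

The map $[M]_j$ is CP whenever $M\succeq0$. We omit the index $j$ in computations with matrix entries.

**Step 2: The deformed dilation.** Set

$$\lambda:=h(\rho)>1,\quad\eta:=1-\frac1\lambda,\quad u:=\kappa-\frac\rho\lambda,\quad v:=\kappa(t+y)-uy,\quad\ell_j:=\frac{u}{u+vs_j^2}.$$

Eq. (B5) gives $0<\eta\rho\le u<\kappa$. Hence $v>0$ and $u+v\le\kappa(1+t)\le(1+t)/2$, so

$$2\eta y\le\ell_j\le1.\tag{B8}$$

Define

$$\tilde w_j:=w_j-ys_j(b_j+\ell_jk_ja_j),\qquad\tilde W:=\sum_j\tilde w_j\otimes|j\rangle_{\mathrm Y}.$$

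Using $s_jw_j=b_j-k_ja_j$, we find $\mathrm{Ad}_{w_j}-\mathrm{Ad}_{\tilde w_j}=[\mathrm{diag}(0,\sigma)+D_j]_j$, where

$$D=\begin{pmatrix}-k^2y\ell(2+ys^2\ell)&-ky(1-\ell+ys^2\ell)\\-ky(1-\ell+ys^2\ell)&k^2y^2\end{pmatrix}.$$

With $\Delta:=\sum_j\langle D_j\rangle_j$, this gives

$$\tilde W^\dagger\tilde W=(1-\sigma e)\mathbb 1-\Delta.\tag{B9}$$

**Step 3: The first marginal.** Define

$$\Psi_1:=\sum_j[\mathrm{diag}(1,0)+D_j/\lambda]_j,\qquad H:=\Psi_1^\dagger(\mathbb 1)=e\mathbb 1+\Delta/\lambda.$$

To see that $\Psi_1$ is CP, note that

$$z:=k^2y\ell(2+ys^2\ell)+(1-\ell+ys^2\ell)^2=(1-\ell)^2+2y\ell-\sigma s^2\ell^2\le1.$$

The matrix $\mathrm{diag}(\lambda,0)+D$ thus has nonnegative diagonal entries and determinant $k^2y^2(\lambda-z)\ge0$.

Since $\Lambda^{(1)}=\Theta^{(1)}+\sum_j[\mathrm{diag}(1,-1)]_j$, we have

$$\mathrm{Tr}_{\mathrm Y}\circ\mathrm{Ad}_{\tilde W}+\Psi_1-\Lambda^{(1)}=\sum_j\big[\mathrm{diag}(0,(1-y)^2)-\eta D_j\big]_j.$$

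In each matrix on the right, the first diagonal entry is at least $2\eta k^2y\ell\ge4\eta^2k^2y^2$, by Eq. (B8). The second is at least $1-2y\ge1/2$. The off-diagonal entry has modulus at most $\eta ky$. These matrices are therefore positive semidefinite, and

$$\mathrm{Tr}_{\mathrm Y}\circ\mathrm{Ad}_{\tilde W}+\Psi_1\succeq\Lambda^{(1)}.\tag{B10}$$

**Step 4: The second marginal.** Let $\xi:=t/(t+y)$, and define $Z$ by $W=\xi\tilde W+\sqrt{1-\xi^2}\,Z$. Since $(\xi,\sqrt{1-\xi^2})$ is a unit vector,

$$\mathrm{Ad}_W\preceq\mathrm{Ad}_{\tilde W}+\mathrm{Ad}_Z.\tag{B11}$$

We claim that $Z^\dagger Z\preceq\rho H$. Expanding $Z^\dagger Z$ and using $\xi/(1+\xi)=\kappa$ gives

$$Z^\dagger Z=(1-\kappa)\mathbb 1-\kappa\tilde W^\dagger\tilde W+\frac{\kappa(t+y)}{y}(W-\tilde W)^\dagger(W-\tilde W).$$

Here

$$(W-\tilde W)^\dagger(W-\tilde W)=y^2\Big(e\mathbb 1+\sum_j\langle T_j\rangle_j\Big),\qquad T=\begin{pmatrix}s^2\ell^2k^2&s^2\ell k\\s^2\ell k&-k^2\end{pmatrix}.$$

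After Eq. (B9) is inserted, the scalar terms add up to

$$1-2\kappa+\kappa ey(2+t)=\frac{ey}{2t+y}\Big(\frac1e+2t+t^2\Big)=ey(1+t)=\rho e,$$

by Eq. (B2). Consequently,

$$Z^\dagger Z-\rho H=\sum_j\big\langle uD_j+\kappa y(t+y)T_j\big\rangle_j.$$

The definition of $\ell$ says that $vs^2\ell=u(1-\ell)$, which cancels the off-diagonal entries:

$$uD+\kappa y(t+y)T=-yk^2\,\mathrm{diag}\big(u\ell(1+\ell),\,v\big)\preceq0.$$

This proves the claim.

**Step 5: Cloning.** Put $\Psi_2:=\mathrm{Tr}_{\mathrm B_1}\circ\mathrm{Ad}_Z$. We have $\Psi_1^\dagger(\mathbb 1)=H$ and $\Psi_2^\dagger(\mathbb 1)\preceq\rho H$. Hence there are channels $\mathcal M_1,\mathcal M_2$ with

$$\Psi_1=\mathcal M_1\circ\mathrm{Ad}_{\sqrt H},\qquad\Psi_2\preceq\rho\,\mathcal M_2\circ\mathrm{Ad}_{\sqrt H}.$$

They are obtained by precomposing $\Psi_1$ and $\Psi_2/\rho$ with $\mathrm{Ad}_{H^{-1/2}}$, with the inverse taken on the support, and completing to trace-preserving maps. With the cloner of Eq. (B1), set

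$$\Omega:=\mathrm{Ad}_{\tilde W}+(\mathcal M_1\otimes\mathcal M_2)\circ\mathcal C\circ\mathrm{Ad}_{\sqrt H}.$$

Eqs. (B10) and (B11) give the first two conditions of Eq. (B7). The operator $\Delta$ cancels in the third:

$$\Omega^\dagger(\mathbb 1)=\tilde W^\dagger\tilde W+\lambda H=\big(1+e(\lambda-\sigma)\big)\mathbb 1=(1+g_d(e))\mathbb 1.\qquad∎$$

### B.3 Proof of part (i)

Take a joint channel $\Theta$ with $\sum_ie_i\le e$ and a witness attaining Eq. (4). Relabel the channels so that $m_1$ is the largest weight. If $m_1\le f(e)$, then Eq. (A1) gives $R\le m_1e\le g_d(e)$.

Otherwise $m_1>f_0$. For $j\ne1$, we have $m_1+\rho_0m_j\le h(\rho_0)=f_0+(1-\beta)\rho_0$, so $m_j\le1-\beta$. Lemma 2(b), Eq. (4), Proposition 2 and Eq. (B6) now give

$$\begin{aligned}R&\le p_1(\Lambda^{(1)})+\sum_{j\ne1}p_j(\Theta^{(j)})-1+(1-\beta)(e-e_1)\\&\le g_d(e_1)+(1-\beta)(e-e_1)\le g_d(e).\end{aligned}$$

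### B.4 Proof of part (ii)

We need projections whose two partial traces are multiples of the identity. Their existence is an instance of the existence of locally maximally entangled states [22]. We give a direct construction, similar to the grid construction of Ref. [23].

**Lemma 4.** *Let $q$ be rational with $1/(d-1)\le qd\le d-1$, or let $d=2$ and $q=(N-1)/(2N)$ with $N\ge2$. There are a system $\mathrm B$ and a projection $P$ on $\mathrm{BR}$ with $\mathrm{Tr}_{\mathrm R}P=qd\,\mathbb 1$ and $\mathrm{Tr}_{\mathrm B}P\propto\mathbb 1$.*

*Proof.* Write $qd=M/N$. Cut $[0,MN]$ into $M$ intervals $I_\mu$ of length $N$, and also into $N$ intervals $I'_\nu$ of length $M$. Call an intersection $I_\mu\cap I'_\nu$ of positive length a piece.

Each interval contains at most $d$ pieces. In the first case, this holds because the ratio of the two lengths is at most $d-1$. In the second case, it follows from $[jN,(j+1)N]\subset[j(N-1),(j+2)(N-1)]$ for $0\le j\le N-2$.

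Number the pieces from left to right, and let $\chi(\mu,\nu)$ be the number of a piece modulo $d$. Within any one interval, these labels are distinct. The vectors

$$\sum_\nu\sqrt{|I_\mu\cap I'_\nu|/N}\;|\nu\rangle_{\mathrm B}\,|\chi(\mu,\nu)\rangle_{\mathrm R}$$

are therefore orthonormal. The projection $P_0$ onto their span has $\mathrm{Tr}_{\mathrm R}P_0=(M/N)\mathbb 1$, and $\mathrm{Tr}_{\mathrm B}P_0$ is diagonal. Let $P$ be the direct sum, over $d$ copies of $\mathrm B$, of the versions of $P_0$ with cyclically shifted labels. ∎

**The channels.** It suffices to treat $n=2$, since constant channels can be added. Take $P$ from Lemma 4, let $\mathrm B_2$ be a copy of $\mathrm A$, and let $\mathrm B'$ be a copy of $\mathrm B$. Define

$$|\psi\rangle:=|\Phi\rangle_{\mathrm B_2\mathrm R}|\Phi\rangle_{\mathrm{BB}'},\qquad|\theta\rangle:=\sqrt{\frac{1-e}{q}}\,P|\psi\rangle+\sqrt{\frac{e}{1-q}}\,(\mathbb 1-P)|\psi\rangle.$$

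The marginal of $|\psi\rangle$ on $\mathrm{BR}$ is maximally mixed. The marginal of $|\theta\rangle$ on $\mathrm{BR}$ is thus $(1-e)\pi+e\pi^\perp$, where $\pi$ and $\pi^\perp$ are the states proportional to $P$ and $\mathbb 1-P$. Both are maximally mixed on $\mathrm R$. Tracing out $\mathrm B'$ from $|\theta\rangle$ therefore gives the Choi operator of a joint channel $\Theta$.

Enlarge the first output to $\mathrm B_1:=\mathrm B\oplus\mathrm A'$, where $\mathrm A'$ is a copy of $\mathrm A$. Define the family by

$$J(\Lambda^{(1)}):=(1-e)\pi\oplus e\,\Phi_{\mathrm A'\mathrm R},\qquad\Lambda^{(2)}:=\Theta^{(2)}.$$

The map $\Lambda^{(1)}-\Theta^{(1)}$ is $e$ times a difference of channels, so $E\le2e$.

**The witness.** Let $Q:=\Phi_{\mathrm B_2\mathrm R}$. Then $QPQ=qQ$ and $Q\Phi_{\mathrm A'\mathrm R}Q=cQ$. With $m$ from Eq. (B4), set

$$m^\flat:=\frac{1-m}{1-m+qm},\qquad X_1:=m^\flat P\oplus m^\sharp\Phi_{\mathrm A'\mathrm R},\qquad X_2:=mQ.$$

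We have $(1-m)(1-m^\flat)=qmm^\flat$ and $(1-m)(1-m^\sharp)=cmm^\sharp$. Lemma 3, applied to each summand of $\mathrm B_1$, gives $X_1+X_2\preceq\mathbb 1$. Since $QP|\psi\rangle=q|\psi\rangle$, Eq. (4) yields

$$R\ge(1-e)m^\flat+e\,m^\sharp+m\Big(\sqrt{(1-e)q}+\sqrt{e(1-q)}\Big)^2-1.\tag{B12}$$

**Evaluation.** We evaluate the right-hand side at

$$q=q(e):=\frac{t+y-1}{2t+y}.$$

Eq. (B2) is equivalent to $1-e=e(1+t)(t+y-1)$. Together with Eq. (B4), it gives

$$m^\flat=\frac{t+y}{1+t},\qquad m\Big(\sqrt{(1-e)q}+\sqrt{e(1-q)}\Big)^2=\frac{e(1-y)(t+y)^2}{t}.$$

The right-hand side of Eq. (B12) is then

$$e\Big[m^\sharp-y^2+\frac{(1-y)y^2}{t}\Big]=e\,[m^\sharp+m\rho-\sigma]=e\,[h(\rho)-\sigma]=g_d(e).$$

It remains to check that $q(e)$ is available in Lemma 4. By Eq. (B3),

$$\frac1{1+d^{2/3}}\le\frac{1-\sqrt e}2\le q(e)<\frac12.$$

For $d\ge3$, this implies $1/(d-1)<q(e)d<d-1$. The right-hand side of Eq. (B12) is continuous in $q$, so letting rational values of $q$ tend to $q(e)$ proves that the supremum is $g_d(e)$.

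For $d=2$, the function $q(e)$ is continuous, stays below $1/2$, and tends to $1/2$ as $e\to0$. It therefore takes the values $(N-1)/(2N)$, for all large $N$, along a sequence of $e$ tending to $0$. At these values Eq. (6) is attained. ∎

## Appendix C: Proof of Theorem 2 and Corollary 2

*Proof of Theorem 2.* Take a witness attaining Eq. (4) for $\boldsymbol\Lambda$. If $x_i\ge\sqrt{e_i}$ for all $i$, Lemma 2 gives

$$R(\boldsymbol\Lambda)-R(\boldsymbol\Xi)\le\sum_im_ie_i\le\sum_im_ix_i^2\le x^\top G^{-1}x.$$

Minimizing over $x$ and exchanging the two families proves the inequality.

Now let the $e_i$ be not all zero. Let $x$ be the minimizer in Eq. (8), let $\gamma$ be the minimum, and put $\alpha:=G^{-1}x$. The optimality conditions are $\alpha_i\ge0$ and $\alpha_i(x_i-\sqrt{e_i})=0$. Hence $x=G\alpha$ has positive entries. Define $\mu_i:=\alpha_i/x_i\le1$. Then

$$\sum_i\mu_ie_i=\sum_i\mu_ix_i^2=\gamma,$$

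so $\gamma\le\sum_ie_i$. There are two cases.

- If only $\alpha_1$, say, is nonzero, then $\gamma=e_1$ and $e_j\le e_1/d^2$ for all $j\ne1$.
- If at least two $\alpha_i$ are nonzero, then all $\mu_i<1$. The Cauchy–Schwarz inequality for the inner product defined by $G$ also gives $x_i^2<\gamma$ for all $i$.

In both cases $\gamma<\sum_ie_i$ as soon as two errors are nonzero.

For attainability, suppose that

$$F_i:=x_i^2/\gamma+e_i\le1\qquad(i=1,\dots,n).\tag{C1}$$

The ratio $x_i^2/\gamma$ does not change when all errors are rescaled. In the second case, Eq. (C1) therefore holds for all small multiples of the error vector.

Take $\Lambda^{(i)}:=F_i\,\mathrm{id}+(1-F_i)\mathcal Z$ and $\Theta:=\mathcal C_\alpha/\gamma$. The errors are exactly $e_i$. On the support of $\mu$, the matrix $(\sqrt{\mu_i\mu_j}G_{ij})$ has positive entries and the positive eigenvector $(\sqrt{\mu_i}x_i)$ with eigenvalue $1$. Its norm is therefore $1$. By Lemma 3, the operators $X_i=\mu_i\Phi_{\mathrm A_i\mathrm R}$ form a witness. Hence $R\ge\sum_i\mu_iF_i-1=\gamma$. ∎

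*Proof of Corollary 2.* If all errors equal $e$, then $x_i=\sqrt e$ satisfies the optimality conditions, and $\gamma=nde/(n+d-1)$. This gives the first bound, with $e=\max_ie_i$.

For copies of one channel, average an optimal joint channel over permutations of its outputs. The errors become equal and their sum does not increase, which gives the second bound.

For equal errors, Eq. (C1) reads $e\le(n-1)(d-1)/(nd)$, that is, $\gamma\le R_{\max}$. The depolarizing families above thus attain both bounds on the whole range. ∎

## Appendix D: Proof of Theorem 3

Take an optimal witness and an optimal joint channel, with $m_1$ the largest weight.

**Eq. (10).** Lemma 2(a) with $x=(1,1/d,\dots,1/d)$ gives $m_1+d^{-2}\sum_{j\ne1}m_j\le1$. By Eq. (A1), $\sum_{j\ne1}m_j\ge1+R-m_1$, so $m_1\le1-R/(d^2-1)$. Eq. (10) follows from $R\le m_1E/2$.

**Eq. (11).** The function $\varphi(m):=m/(d-(d-1)m)$ is increasing and convex on $[0,1]$. We first show that

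$$\sum_i\varphi(m_i)\le1.\tag{D1}$$

Let $\alpha_i:=\varphi(m_i)$ and $x:=G\alpha$. If $\sum_j\alpha_j>1$, then for every $i$ with $m_i>0$,

$$m_ix_i>m_i\frac{(d-1)\alpha_i+1}{d}=\alpha_i.$$

This gives $\sum_im_ix_i^2>\alpha^\top x=x^\top G^{-1}x$, contradicting Lemma 2(a).

By Eq. (A1), we can choose $0\le e_i'\le e_i\le1$ with $\sum_im_ie_i'=R$. Then $\sum_im_i(1-e_i')\ge1$. Let $e':=\sum_ie_i'$, so that $e'\le E/2\le E_{\max}/2<n-1$. Split the sum in Eq. (D1) with the coefficients $e_i'$ and $1-e_i'$, and apply Jensen's inequality to each part:

$$e'\,\varphi\Big(\frac R{e'}\Big)+(n-e')\,\varphi\Big(\frac1{n-e'}\Big)\le1.$$

The first term is $(d/R-(d-1)/e')^{-1}$. One minus the second term is $(d-1)(n-1-e')/[d(n-1-e')+1]$. Therefore

$$\frac dR\ge\frac{d}{d-1}+\frac{d-1}{e'}+\frac1{(d-1)(n-1-e')}.$$

The right-hand side decreases on $0<e'\le E_{\max}/2$, so we may replace $e'$ by $E/2$. This is Eq. (11).

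**Eq. (12).** Dropping the last term of Eq. (11) gives the lower bound. For the upper bound, let $k:=\lceil dr/(d-1-r)\rceil$. The condition $r\le R_{\max}$ gives $k+1\le n$, and the definition of $k$ gives $r\le k(d-1)/(k+d)$. By Corollary 2, some family of $k+1$ equal depolarizing channels has RoI $r$ and

$$E=\frac{2(k+d)r}{d}\le2r\Big(\frac{d-1}{d-1-r}+\frac1d\Big)\le\Big(1+\frac1d\Big)\frac{2(d-1)r}{d-1-r}.$$

Adding constant channels completes the family to size $n$. ∎

## Appendix E: Proof of Proposition 1

Let $G_k$ be the $2\times2$ matrix with diagonal entries $1$ and off-diagonal entries $1/\sqrt k$. Then

$$S_k(e_1,e_2)=\min_{x_i\ge\sqrt{e_i}}x^\top G_k^{-1}x.$$

Take an optimal witness, and precede $p_1$ by dephasing in the outcome basis. The result is still an optimal witness, and its weight $m_1$ is attained on the measurement channel of some POVM $\mathsf N$ on $\mathcal X$. By the argument of Appendix C, it suffices to prove Lemma 2(a) with $G_k$ in place of $G$. We do so with instruments of the form used in Refs. [3, 20, 24].

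Suppose that projections $\Pi_z$ and positive numbers $\nu_z$ satisfy $\sum_z\nu_z\Pi_z=\mathbb 1$ and $\sum_z\nu_z=k$. For $\alpha\in\mathbb R^2$ and $x=G_k\alpha$, define

$$K_z:=\sqrt{\nu_z}\Big(\alpha_1\Pi_z+\frac{\alpha_2}{\sqrt k}\mathbb 1\Big).$$

Then

$$\sum_zK_z^\dagger K_z=(\alpha^\top G_k\alpha)\mathbb 1,\qquad K_z^\dagger K_z\succeq x_1^2\,\nu_z\Pi_z,\qquad\sum_z\sqrt{\frac{\nu_z}k}\,K_z=x_2\mathbb 1.$$

The last identity implies $\sum_z\mathrm{Ad}_{K_z}\succeq x_2^2\,\mathrm{id}$, because $(\sqrt{\nu_z/k})_z$ is a unit vector.

If $k=d$, take $\{\nu_z\Pi_z\}$ to be a rank-one refinement of $\mathsf N$, and merge the outcomes afterwards. If $k=|\mathcal X|$, take a Naimark dilation of $\mathsf N$ with all $\nu_z=1$, and follow the instrument by a channel that inverts the Naimark isometry.

In both cases we obtain a CP map $\Omega$ with $\Omega^\dagger(\mathbb 1)=(x^\top G_k^{-1}x)\mathbb 1$ whose marginals dominate $x_1^2\,\Gamma^{\mathsf N}$ and $x_2^2\,\mathrm{id}$. Follow the second output by a channel attaining $m_2$ and evaluate the witness. This gives $m_1x_1^2+m_2x_2^2\le x^\top G_k^{-1}x$, as required. ∎
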